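\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathscr M}
\newcommand{\cV}{\mathscr V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bL}{\mathbf L}
\newcommand{\err}{\operatorname{err}}
\newcommand{\merr}{\overline{\operatorname{err}}}
\newcommand{\rk}{\operatorname{rk}}
\newenvironment{pf}{\par\noindent\underline{Proof:}\ }{\hfill$\spadesuit$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Redundancy and approximation order]{Redundancy and the optimal approximation of underspread operators by Gabor multipliers}
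\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Operators whose spreading function is supported in a rectangle of area $\theta\le1$ are approximated by Gabor multipliers of prescribed redundancy $R$, with windows and lattice free. For every non-integer $R$, the smallest relative Hilbert-Schmidt error is shown to be comparable to $\theta^{\lfloor R\rfloor}$. The lower bound holds for all lattices and all square-integrable windows, and spline windows attain it. In particular, for $1<R<2$ no pulse shape improves on the order achieved by the cyclic prefix. Multiple Gabor multipliers are then compared with ordinary ones of the same total redundancy. They do not improve the order for $R<3/2$. With several analysis and synthesis windows derived from fast matrix multiplication, they reach order $4$ for every $R>7/2$, and order $R^{2-o(1)}$ for large $R$.
\end{abstract}

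\maketitle

\section{Introduction}

A Gabor multiplier analyzes a signal with the time-frequency shifts of a window $g$, weights the coefficients by a mask $\mathbf m$, and resynthesizes with a window $h$:
\[
f\longmapsto\sum_{\lambda\in\Lambda}\mathbf m(\lambda)\langle f,g_\lambda\rangle h_\lambda\ .
\]
Its cost is measured by the \emph{redundancy} $R$, the number of coefficients per unit area of the time-frequency plane. We refer to~\cite{FN} for a survey.

The use of these operators as models of time-varying systems rests on the principle that \emph{underspread} operators are almost diagonal in a suitable Gabor system~\cite{Ko}. These are the operators whose delays and Doppler shifts lie in a rectangle of small area $\theta$. For given windows and lattice, the Hilbert-Schmidt theory is well understood~\cite{FN,BP,DT}. In particular, D\"orfler and Torr\'esani~\cite{DT} expressed the best approximation and its error through the spreading function. They observed that the error depends strongly on the windows and the lattice, and they introduced \emph{multiple Gabor multipliers} (MGM) to reduce it. Error bounds for sums of multipliers were later given in~\cite{DT2,Gr2}. The same optimization appears in multicarrier communication as the pulse design problem, where Gaussian designs and numerical methods have been studied at length~\cite{KM,SB,JW,Ma}.

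Two basic questions are left open by this work. How small can the error be made at a given redundancy? And can an MGM be essentially better than every ordinary multiplier of the same cost? Both require lower bounds valid for all windows and lattices. The density theorem and the Balian-Low theorem~\cite{Gr} give obstructions for $R\le1$. To our knowledge, the optimal order was not known for any $R>1$.

Let $\cE(R,\theta)$ be the smallest worst-case relative error achievable by Gabor multipliers of redundancy $R$. Our main result, Theorem~\ref{th:main}, states that for every non-integer $R$
\begin{equation}\label{eq:intro}
c(R)\,\theta^{\lfloor R\rfloor}\le\cE(R,\theta)\le C(R)\,\theta^{\lfloor R\rfloor}\ ,\qquad 0<\theta\le1\ .
\end{equation}
Each further unit of redundancy thus buys exactly one power of $\theta$. The lower bound assumes no smoothness, decay, frame property or stability, and the windows and the lattice may depend on $\theta$. For $1<R<2$, the optimal order is attained by the cyclic prefix of~\cite{PR}. By contrast, the customary rule of dilating a fixed smooth configuration to the aspect ratio of the spreading support gives no better than $\sqrt\theta$ when $R<3/2$.

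The answer to the second question depends on $R$. For $R<3/2$, MGM do not improve the order. For $7/2<R<4$, they reach $\theta^4$, whereas~\eqref{eq:intro} limits ordinary multipliers to $\theta^3$. For large $R$ their order is at least $R^{2-o(1)}$.

Several ingredients are classical. The upper bound in~\eqref{eq:intro} is elementary: it combines a guard interval with the Strang-Fix conditions~\cite{SF}, and it is close in spirit to polynomial interference cancellation~\cite{Ar}. The lower bound starts from a dimension count of Ramanathan-Steger type~\cite{RS}. It ends with the determinant obstruction to the relation $WU=qUW$, familiar from almost commuting matrices~\cite{EL}, which we apply repeatedly over a valuation ring. The threshold $3/2$ comes from Strassen's commutator argument for tensor rank~\cite{St2}. The windows of our MGM come from fast matrix multiplication~\cite{St1,LR}, through a splitting of exponents as in~\cite{BK}.

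Section~\ref{se:gm} defines the approximation error, proves~\eqref{eq:intro} and discusses the choice of parameters. Section~\ref{se:mgm} treats multiple Gabor multipliers. Section~\ref{se:concl} lists what remains open.

\section{Gabor multipliers and underspread operators}\label{se:gm}

\subsection{Preliminaries: spreading functions and fibers}

For $z=(b,\nu)\in\RR^2$, let $\pi(z)=M_\nu T_b$, that is, $\pi(z)f(t)=e^{2\pi i\nu t}f(t-b)$. With $[z,z']=\nu b'-b\nu'$, we have
\begin{equation}\label{eq:ccr}
\pi(z)\pi(z')=e^{2\pi i[z,z']}\pi(z')\pi(z)\ ,
\end{equation}
and both sides are unimodular multiples of $\pi(z+z')$. A Hilbert-Schmidt operator on $\bL^2(\RR)$ can be written as $H=\int\eta_H(z)\pi(z)\,dz$, and the map from $H$ to its \emph{spreading function} $\eta_H$ is unitary onto $\bL^2(\RR^2)$, see~\cite{Gr,DT}. The operator $f\mapsto\langle f,g\rangle h$ has the spreading function
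\[
\cV_gh(b,\nu)=\langle h,\pi(b,\nu)g\rangle=\int h(t)\overline{g(t-b)}e^{-2\pi i\nu t}\,dt\ .
\]
Conjugating an operator by $\pi(\lambda)$ multiplies its spreading function by $e^{2\pi i[\lambda,z]}$.

Let $\Lambda\subset\RR^2$ be a lattice of covolume $|\Lambda|$. Its adjoint lattice is $\Lambda^\circ=\{\mu:[\lambda,\mu]\in\ZZ\text{ for all }\lambda\in\Lambda\}$, of covolume $1/|\Lambda|$. The letter $\mu$ will always denote a point of $\Lambda^\circ$.

It costs nothing to allow vector-valued windows $g=(g^1,\dots,g^N)$ and $h=(h^1,\dots,h^N)$ in $\bL^2(\RR,\CC^N)$, on which $\pi$ acts componentwise. We write
\[
V_j=\cV_{g^j}h^j\ ,\qquad V(z)=\sum_{j=1}^NV_j(z)=\langle h,\pi(z)g\rangle\ .
\]

\begin{Def}
A \emph{multiple Gabor multiplier} with configuration $(g,h,\Lambda)$ is an operator
\[
f\longmapsto\sum_{j=1}^N\sum_{\lambda\in\Lambda}\mathbf m_j(\lambda)\langle f,\pi(\lambda)g^j\rangle\,\pi(\lambda)h^j\ .
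\]
If all masks $\mathbf m_j$ coincide, we call it a \emph{Gabor multiplier}. In both cases the \emph{redundancy} is $R=N/|\Lambda|=N|\Lambda^\circ|$.
\end{Def}

Ordinary Gabor multipliers are the case $N=1$. A common mask with $N>1$ covers the separable masks of~\cite[Section~3.2]{DT}. The MGM of~\cite{DT} are those with $g^1=\dots=g^N$.

\begin{Def}
Let $Q=Q(t_0,\xi_0)=[-t_0,t_0]\times[-\xi_0,\xi_0]$, with area $\theta=4t_0\xi_0>0$. For a given configuration and either of the two models, set
\[
\err=\sup_H\ \inf_{\mathbb M}\ \|H-\mathbb M\|_{HS}\ .
\]
Here $H$ ranges over the operators with $\|H\|_{HS}=1$ and $\eta_H=0$ outside $Q$, and $\mathbb M$ over the multipliers with finitely supported masks. The infimum of $\err$ over all configurations of redundancy $R$ is denoted by $\cE(R,\theta)$ for Gabor multipliers and by $\cE_M(R,\theta)$ for MGM.
\end{Def}

By dilation, these infima depend on $Q$ only through $\theta$. Clearly $\cE_M\le\cE\le1$.

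The spreading functions of the multipliers are the sums $\sum_j\cM_jF_j$ with $\Lambda^\circ$-periodic trigonometric polynomials $\cM_j$. For Gabor multipliers there is a single generator $F_1=V$, and for MGM the generators are $F_j=V_j$. The \emph{fiber} of $F\in\bL^2(\RR^2)$ at $z$ is the sequence $F[z]=(F(z+\mu))_\mu$, which lies in $\ell^2(\Lambda^\circ)$ for almost every $z$. Let $\delta_0$ be the unit sequence at $\mu=0$, and put
\[
\rho(z)=\operatorname{dist}\big(\delta_0,\operatorname{span}_jF_j[z]\big)\ ,\qquad
\merr=\Big(\frac1\theta\int_Q\rho(z)^2\,dz\Big)^{1/2}.
\]
For Gabor multipliers, $\rho(z)<1$ means that $V(z)\neq0$, and then
\begin{equation}\label{eq:isr}
\frac{\rho(z)^2}{1-\rho(z)^2}=\frac{\sum_{\mu\ne0}|V(z+\mu)|^2}{|V(z)|^2}\ .
\end{equation}
The next lemma is the usual fiberization of shift-invariant spaces, compare~\cite{BDR} and the error estimates in~\cite{DT}.

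\begin{lemma}\label{le:fiber}
{\rm(a)} We have $\rho\le\err$ almost everywhere on $Q$. In particular, $\merr\le\err$.

{\rm(b)} Assume that no two points of $Q$ are congruent modulo $\Lambda^\circ$. If bounded measurable functions $c_j$ satisfy $\|\delta_0-\sum_jc_j(z)F_j[z]\|\le\varepsilon$ on $Q$, then $\err\le\varepsilon$.
\end{lemma}

\begin{pf}
The integral of $\|F[z]\|^2$ over a fundamental domain of $\Lambda^\circ$ equals $\|F\|_2^2$. Let $B\subset Q$ be measurable with diameter smaller than the shortest nonzero vector of $\Lambda^\circ$, and let $\eta_H=1_B$. Then $\|H-\mathbb M\|_{HS}^2\ge\int_B\rho^2$ for every multiplier $\mathbb M$. Hence $\int_B\rho^2\le|B|\err^2$, which gives (a).

For (b), we may assume by density that $\eta_H$ is bounded. Let $\cM_j$ be the periodization of $c_j\eta_H$. Then $\|\eta_H-\sum_j\cM_jF_j\|_2\le\varepsilon\|\eta_H\|_2$. Each $\cM_j$ is an almost everywhere limit of uniformly bounded trigonometric polynomials, so dominated convergence completes the proof.
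\end{pf}

\subsection{Approximation with spline windows}

We start with the construction that will turn out to be optimal.

\begin{proposition}\label{pr:spline}
Let $k\ge1$ be an integer and $R>k$. For every $Q$ there is a configuration with $N=1$ and redundancy $R$ such that
\[
\err\le2\Big(\frac{\theta}{R-k}\Big)^k\ .
\]
\end{proposition}

\begin{pf}
We may assume $\theta<R-k$. Set $b_0=2t_0/(R-k)$ and $\Lambda=b_0\ZZ\times(Rb_0)^{-1}\ZZ$, so that $\Lambda^\circ=Rb_0\ZZ\times b_0^{-1}\ZZ$. No two points of $Q$ are congruent, because $2t_0<Rb_0$ and $2\xi_0b_0=\theta/(R-k)<1$.

Let $g$ be the indicator function of $[-Rb_0/2,Rb_0/2]$. Let $h$ be the B-spline with
\[
\hat h(\nu)=\Big(\frac{\sin\pi b_0\nu}{\pi b_0\nu}\Big)^k\ ,
\]
which is supported in $[-kb_0/2,kb_0/2]$. For $|b|\le t_0$, the function $g(\cdot-b-jRb_0)$ equals $1$ on this support if $j=0$, and vanishes almost everywhere on it if $j\neq0$. Thus $V(b+jRb_0,\nu)$ is $\hat h(\nu)$ for $j=0$ and zero otherwise. For $z=(b,\nu)\in Q$, the number $x=b_0\nu$ satisfies $2|x|\le\theta/(R-k)<1$. Therefore
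\[
\Big\|\delta_0-\frac{V[z]}{\hat h(\nu)}\Big\|^2=\sum_{l\ne0}\Big(\frac x{x+l}\Big)^{2k}\le(2|x|)^{2k}\sum_{l\ne0}\frac1{l^2}\le4\Big(\frac\theta{R-k}\Big)^{2k},
\]
and Lemma~\ref{le:fiber}(b) applies.
\end{pf}

\begin{example}
For $k=1$, both windows are rectangular and their lengths differ by the delay spread $2t_0$. This is the cyclic prefix. For $R\ge\max(2,4\theta)$, the choice $k=\lfloor R/2\rfloor$ gives $\err\le2^{1-k}$. Overspread operators are therefore also approximated well once the redundancy exceeds a multiple of their spread.
\end{example}

\begin{remark}
The discontinuity of $g$ is inessential. Double $b_0$, and convolve both windows with a smooth probability density $\varphi$ supported in $[-t_0/2,t_0/2]$. The support argument is unchanged, $|\hat\varphi|\le1$, and $|\hat\varphi|\ge1/2$ on $[-\xi_0,\xi_0]$ if $\theta\le1$. Hence windows in $C_c^\infty$ achieve $\err\le4(2\theta/(R-k))^k$.
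\end{remark}

\subsection{A quantitative density theorem}

The density theorem forbids $n>R$ windows from having a biorthogonal family along $\Lambda^\circ$. We need a stable version in which the errors are controlled entry by entry. All our lower bounds derive from it.

\begin{lemma}\label{le:density}
Let $R=N|\Lambda^\circ|$, let $n>R$ be an integer, and let $h_1,\dots,h_n$ and $g_1,\dots,g_J$ belong to $\bL^2(\RR,\CC^N)$. Set
\[
a_{li}=\langle h_i,g_l\rangle\ ,\qquad r_{li}=\Big(\sum_{\mu\ne0}|\langle h_i,\pi(\mu)g_l\rangle|^2\Big)^{1/2},
\]
and assume that all $r_{li}$ are finite. Then there is $c\in\CC^n\setminus\{0\}$ such that
\[
\Big|\sum_ia_{li}c_i\Big|\le K\sqrt J\,\sum_ir_{li}|c_i|\ ,\qquad l=1,\dots,J\ ,
\]
where $K=2n\sqrt{n/(n-R)}$.
\end{lemma}

\begin{pf}
Let $\Gamma$ be the set of points of $\Lambda^\circ$ in the disc of radius $s$ about $0$, and let $p=\#\Gamma$. The functions $\pi(k)1_{[0,1]}$, $k\in\ZZ^2$, placed in each of the $N$ components, form an orthonormal basis. Let $\Pi$ be the projection onto the span of those with $|k|\le s+\sqrt s$. As $s\to\infty$,
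\[
\operatorname{rank}\Pi=(R+o(1))p\ ,\qquad \varepsilon_s:=\max_i\max_{\mu\in\Gamma}\|(1-\Pi)\pi(\mu)h_i\|\longrightarrow0\ .
\]
For the second statement, write $\mu=k_0+u$ with $k_0\in\ZZ^2$ and $u\in[0,1]^2$. The omitted basis vectors satisfy $|k-k_0|>\sqrt s-2$, and the basis expansion converges uniformly on the compact set $\{\pi(u)h_i:u\in[0,1]^2\}$.

For $x\in\CC^\Gamma$, define $D_ix=\sum_\mu x_\mu\pi(\mu)h_i$ and $G_lx=\sum_\mu x_\mu\pi(\mu)g_l$. Then
\[
G_l^*D_i=a_{li}I+E_{li}\ ,\qquad\|E_{li}\|_{HS}^2\le p\,r_{li}^2\ .
\]
The operator $E'_{li}=G_l^*(1-\Pi)D_i$ has trace norm at most $\|G_l\|_{HS}\|(1-\Pi)D_i\|_{HS}\le p\|g_l\|\varepsilon_s$.

Put $\kappa=(n-R)/(4nJ)$. At most $\kappa p$ singular values of $E_{li}$ exceed $r_{li}/\sqrt\kappa$, and at most $\kappa p$ singular values of $E'_{li}$ exceed $\|g_l\|\varepsilon_s/\kappa$. So there are subspaces $Y_i\subset\CC^\Gamma$ of codimension at most $2J\kappa p$ on which, for every $l$, the two operators are bounded by these numbers. For large $s$,
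\[
\sum_i\dim Y_i\ge\tfrac12(n+R)p>\operatorname{rank}\Pi\ .
\]
Hence there are $x_i\in Y_i$, not all zero, with $\Pi\sum_iD_ix_i=0$. Applying $G_l^*$ gives $\sum_ia_{li}x_i=\sum_i(E'_{li}-E_{li})x_i$, and therefore
\[
\Big\|\sum_ia_{li}x_i\Big\|\le\sum_i\big(r_{li}/\sqrt\kappa+o(1)\big)\|x_i\|\ .
\]

Let $y$ be uniformly distributed on the unit sphere of the span of the $x_i$. For each $i$, the probability that $|\langle x_i,y\rangle|<\|x_i\|/n$ is at most $1-(1-n^{-2})^{n-1}<1/n$. So for some $y$, the numbers $c_i=\langle x_i,y\rangle$ satisfy $\|x_i\|\le n|c_i|$ for all $i$. It remains to normalize $c$, to pass to a convergent subsequence as $s\to\infty$, and to note that $n/\sqrt\kappa=K\sqrt J$.
\end{pf}

\subsection{The lower bound}

Lemma~\ref{le:density} will show that any $\lfloor R\rfloor+1$ twisted translates of $V$ are almost linearly dependent on a grid in $Q$. The translations in time and in frequency commute only up to a factor $q$, with $q-1$ of the order of $\theta$. We shall see that each available dimension absorbs at most one power of $q-1$.

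Since nothing is assumed about the windows, $|V|$ may vary on $Q$ over arbitrarily many orders of magnitude. The first lemma finds a part of the grid where this variation is under control.

\begin{lemma}\label{le:growth}
For integers $m,n\ge1$ there is an integer $L=L(m,n)\ge n$ with the following property. Let $u$ be a positive function on the box $\{(j,k)\in\ZZ^2:|j|,|k|\le L\}$. Assume that there are $c_0,\dots,c_m\ge0$, not all zero, such that
\begin{equation}\label{eq:dom}
c_{i_*}u(j+i_*,k)\le2\sum_{i\ne i_*}c_i\,u(j+i,k)\ ,\qquad0\le i_*\le m\ ,
\end{equation}
whenever the $m+1$ points lie in the box. Assume the same in the second variable, with possibly different coefficients. Then there are $(j_0,k_0)$ and $s,s'\in\RR$ such that for $|j|,|k|\le n$ the point $(j_0+j,k_0+k)$ lies in the box and
\[
u(j_0+j,k_0+k)\le u(j_0,k_0)\,e^{sj+s'k+j^2+k^2}\ .
\]
\end{lemma}

\begin{pf}
Since $u>0$, at least two of the $c_i$ are nonzero. Let $\Sigma$ be the set of real $s$ at which two of the nonzero terms $c_ie^{is}$ are equal. It has at most $m(m+1)/2$ elements. Put $\beta=\log(3m)>1$. On each component $I$ of $\{s:\operatorname{dist}(s,\Sigma)>\beta\}$, one index $i_*$ dominates:
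\begin{equation}\label{eq:newton}
c_ie^{(i-i_*)s}\le\frac{c_{i_*}}{3m}\ ,\qquad i\ne i_*\ ,\ s\in I\ .
\end{equation}

Let $\sigma_1<\dots<\sigma_P$ be the integers at distance at most $\beta+m+n$ from $\Sigma$. Their number is bounded in terms of $m$ and $n$, and we take for $L$ this bound plus $m$. Define $\phi(j)=\sigma_1+\dots+\sigma_j$ for $0\le j\le P$. Define $\psi$ on $\{0,\dots,P'\}$ in the same way from the second set of coefficients. Let $(j_0,k_0)$ maximize $u(j,k)e^{-\phi(j)-\psi(k)}$ over $0\le j\le P$, $0\le k\le P'$.

We claim that one of the slopes $\sigma_r$ with $j_0-m<r\le j_0+m$ is within $\beta$ of $\Sigma$. Suppose not. Consecutive slopes that enclose a point of $\Sigma$ are within $1$ of it, so all these slopes lie in one component $I$. Let $i_*$ be its dominant index. If $j_0+m>P$, then $I$ is unbounded above and $i_*$ is the largest index with $c_i\ne0$. If $j_0-m<0$, then $i_*$ is the smallest such index. In every case, $0\le j_0+i-i_*\le P$ whenever $c_i\ne0$. For such $i\ne i_*$, maximality gives
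\[
u(j_0+i-i_*,k_0)\le u(j_0,k_0)\,e^{(i-i_*)s}\ ,
\]
where $s$ is an average of the slopes under consideration, so that $s\in I$. Now~\eqref{eq:dom} and~\eqref{eq:newton} yield $u(j_0,k_0)\le\frac23u(j_0,k_0)$, which is absurd.

All integers within $m+n$ of the slope just found are among the $\sigma_r$. It follows that $n\le j_0\le P-n$ and $\sigma_{j_0+r}=\sigma_{j_0}+r$ for $-n<r\le n$. Thus
\[
\phi(j_0+j)-\phi(j_0)=\sigma_{j_0}j+\tfrac12j(j+1)\le\sigma_{j_0}j+j^2\ ,\qquad|j|\le n\ .
\]
The same argument applies to $\psi$, and maximality gives the assertion.
\end{pf}

The second lemma is algebraic. Fix a free ultrafilter on $\mathbb N$. Let $\cO$ be the ring of bounded complex sequences, where two sequences are identified if they agree on a set of the ultrafilter. The sequences with limit zero along the ultrafilter form an ideal $\fp$, and all other elements are units. The ring $\cO$ has no zero divisors, and of any two of its elements one divides the other. Its field of fractions is an ultrapower of $\CC$, hence algebraically closed.

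Let $q=1+\zeta$ with $\zeta\in\fp$. Let $\cT$ be the $\cO$-algebra whose basis consists of the \emph{monomials} $U^jW^k$, $j,k\in\ZZ$, with the rule $WU=qUW$.

\begin{lemma}\label{le:algebra}
Let $m\ge1$, and let $X=\cT v$ be a cyclic left $\cT$-module with $\zeta^m\fp X=0$. Assume that for any monomials $A_0,\dots,A_m$ there is a relation $\sum_ic_iA_iv=0$, with $c_i\in\cO$ and at least one $c_i$ a unit. Then $\zeta^mv=0$.
\end{lemma}

\begin{pf}
Suppose that $\zeta^mv\ne0$. We first pass to a quotient that is finitely generated over $\cO$.

By assumption, $p(U)v=0$ for a polynomial $p$ of degree at most $m$ with a unit coefficient. Split $p$ into linear factors over the field of fractions. A root $\alpha$ is a unit, or lies in $\fp$, or has $\alpha^{-1}\in\fp$. In the last two cases we write the factor as a multiple of $U(1-\alpha U^{-1})$ or of $1-\alpha^{-1}U$, respectively. This gives
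\[
p(U)=c\,U^r\sigma(U)p_0(U)\ ,
\]
where $p_0\in\cO[U]$ is monic with unit constant term and $\sigma$ belongs to $S=1+\fp[U,U^{-1}]$. The constant $c$ is a unit, because both $p$ and $U^r\sigma p_0$ are nonzero modulo $\fp$.

The set $S$ is commutative, closed under products, and stable under conjugation by $W^{\pm1}$. Hence the vectors annihilated by some element of $S$ form a submodule. It contains $p_0(U)v$. It does not contain $\zeta^mv$, since $\zeta^m\fp X=0$ implies that every element of $S$ fixes $\zeta^mv$. We divide by this submodule and then repeat the procedure with $W$ in place of $U$.

In the resulting module, again called $X$, all hypotheses persist, $\zeta^mv\ne0$, and $p_0(U)v=p_1(W)v=0$. Here $p_0$ and $p_1$ have degree at most $m$ and unit leading and constant coefficients. Thus every $W^kv$ is a combination of $v,\dots,W^{m-1}v$, and $W^kv$ is annihilated by $p_0(q^kU)$. So the vectors $U^jW^kv$ with $0\le j,k<m$ generate $X$ over $\cO$. Among any $m+1$ of them one is a combination of the others, and consequently $X$ has $m$ generators.

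We now claim that if a $\cT$-module $Y$ is generated over $\cO$ by $y_1,\dots,y_n$, then $\zeta Y$ is generated by $n-1$ elements. Let $\mathfrak a$ be the ideal generated by the coefficients of all relations among the $y_i$. Then $Y/\mathfrak aY\cong(\cO/\mathfrak a)^n$, and $U,W$ act on this module by invertible matrices with $WU=qUW$. Taking determinants, we find
\[
q^n-1=\zeta\,(1+q+\dots+q^{n-1})\in\mathfrak a\ .
\]
The second factor has limit $n$ and is therefore a unit. Hence $\zeta\in\mathfrak a$. Since divisibility is a total order, some relation $\sum_ic_iy_i=0$ has a nonzero coefficient dividing $\zeta$, unless $\zeta=0$, in which case there is nothing to prove. After renumbering, $c_1$ divides $\zeta$ and all the $c_i$. Multiplication by $\zeta/c_1$ gives $\zeta y_1=-\sum_{i>1}(c_i/c_1)\zeta y_i$, which proves the claim.

Applying the claim $m$ times, we obtain $\zeta^mX=0$, a contradiction.
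\end{pf}

\begin{theorem}\label{th:main}
For every $R>0$ there is $c(R)>0$ such that, for all rectangles $Q$ of area $\theta\le1$ and all configurations $(g,h,\Lambda)$ of redundancy $R$, the approximation by Gabor multipliers satisfies
\[
\err\ge\merr\ge c(R)\,\theta^{\lfloor R\rfloor}\ .
\]
Consequently, if $R$ is not an integer, then
\[
c(R)\,\theta^{\lfloor R\rfloor}\le\cE(R,\theta)\le2\Big(\frac{\theta}{R-\lfloor R\rfloor}\Big)^{\lfloor R\rfloor},\qquad0<\theta\le1\ .
\]
\end{theorem}

\begin{pf}
By Lemma~\ref{le:fiber} and Proposition~\ref{pr:spline}, only the lower bound for $\merr$ remains to be shown. Let $m=\lfloor R\rfloor$.

\emph{Step 1: approximate relations on a grid.} Let $L\ge1$ be an integer with $12L\,\merr\le1$, and set $\tau=t_0/(2L)$ and $\xi=\xi_0/(2L)$. For $z_0\in\frac12Q$, the points $z_0-(j\tau,k\xi)$ with $|j|,|k|\le L$ lie in $Q$. The mean over $z_0$ of the sum of $\rho^2$ at these points is at most $4(2L+1)^2\,\merr^2$. We may thus choose $z_0$ such that, at each of these points $z$, the fiber is square summable and $\rho(z)\le6L\,\merr\le1/2$. By~\eqref{eq:isr},
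\begin{equation}\label{eq:good}
V(z)\ne0\ ,\qquad\sum_{\mu\ne0}|V(z+\mu)|^2\le(7L\,\merr)^2\,|V(z)|^2\ .
\end{equation}

Put $U=T_\tau$ and $W=M_\xi$. Then $WU=qUW$ with $q=e^{2\pi i\tau\xi}$, and
\begin{equation}\label{eq:q}
\frac\theta{4L^2}\le|q-1|\le\frac\theta{2L^2}\ .
\end{equation}
Define $\omega(A)=\langle A\pi(z_0)^*h,g\rangle$, so that $|\omega(U^jW^k)|=|V(z_0-(j\tau,k\xi))|$. A scalar multiple of $U^jW^k$ will be called \emph{admissible} if $|j|,|k|\le L$.

Given monomials $A_0,\dots,A_m$, apply Lemma~\ref{le:density} with $n=m+1$ to the vectors $A_i\pi(z_0)^*h$ and $B^*g$. Here $B$ runs through the at most $(2L+1)^2$ monomials for which all $BA_i$ are admissible. By~\eqref{eq:ccr} and~\eqref{eq:good}, the entries $a_{li}$ are $\omega(BA_i)$, and the $r_{li}$ are at most $7L\,\merr\,|\omega(BA_i)|$. We obtain $c\ne0$ such that, for all these $B$,
\begin{equation}\label{eq:rel}
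\Big|\sum_ic_i\,\omega(BA_i)\Big|\le\gamma\sum_i|c_i|\,|\omega(BA_i)|\ ,\qquad\gamma=21KL^2\,\merr\ .
\end{equation}
The constant $K$ depends only on $R$.

If $m=0$, the choice $L=1$, $A_0=B=1$ shows that $\merr>1/12$ or $\gamma\ge1$. This proves the theorem in that case, and from now on $m\ge1$.

\emph{Step 2: normalization.} Suppose that the theorem fails. Then there is a sequence of rectangles and configurations of redundancy $R$ along which $\theta\le1$ and $\merr/\theta^m\to0$. We suppress the index of the sequence. Let $n\to\infty$ along it so slowly that the number $L=L(m,n)$ of Lemma~\ref{le:growth} satisfies $L^{2m+2}\,\merr/\theta^m\to0$. After finitely many terms are discarded, Step~1 applies with $\gamma\le1/3$, and by~\eqref{eq:q}
\begin{equation}\label{eq:small}
q\ne1\ ,\qquad q\to1\ ,\qquad\gamma/|q-1|^m\to0\ .
\end{equation}

Take $A_i=U^i$, and then $A_i=W^i$, in~\eqref{eq:rel}. Since $(1+\gamma)/(1-\gamma)\le2$, the positive function $u(j,k)=|\omega(U^jW^k)|$ satisfies the hypotheses of Lemma~\ref{le:growth}. With $j_0,k_0,s,s'$ from that lemma, set $A_*=U^{j_0}W^{k_0}$. Replace $\omega(A)$ by $\omega(AA_*)/\omega(A_*)$, and replace $U$ and $W$ by $e^{-s}U$ and $e^{-s'}W$. The rule $WU=qUW$ is unchanged, and now
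\begin{equation}\label{eq:bounded}
\omega(1)=1\ ,\qquad|\omega(U^jW^k)|\le e^{j^2+k^2}\quad\text{for }|j|,|k|\le n\ .
\end{equation}
Property~\eqref{eq:rel} persists, with admissibility now meaning $|j|,|k|\le n$. Indeed, we apply it to the products $A_iA_*$. Scalar factors of these are absorbed by the $c_i$, and scalar factors of $B$ cancel.

\emph{Step 3: passage to the limit.} The sequence of the numbers $q$ is an element of $\cO$, and $\zeta=q-1$ is a nonzero element of $\fp$. By~\eqref{eq:bounded}, the sequence of functionals defines an $\cO$-linear map $\omega:\cT\to\cO$ with $\omega(1)=1$. Consider the left ideal
\[
\mathcal I=\{A\in\cT:\ \omega(BA)\in\zeta^m\fp\text{ for all }B\in\cT\}\ .
\]
Let $X=\cT/\mathcal I$, and let $v$ be the class of $1$. Then $\zeta^m\fp X=0$.

Given monomials $A_0,\dots,A_m$, normalize the coefficients in~\eqref{eq:rel} by $\max_i|c_i|=1$. They define elements of $\cO$, at least one of which is a unit. For each fixed monomial $B$, the products $BA_i$ are eventually admissible, and by~\eqref{eq:bounded} the right-hand side of~\eqref{eq:rel} is $O(\gamma)$. So~\eqref{eq:small} gives $\omega(B\sum_ic_iA_i)\in\zeta^m\fp$. This means that $\sum_ic_iA_iv=0$.

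Lemma~\ref{le:algebra} now yields $\zeta^mv=0$. In particular, $\zeta^m=\omega(\zeta^m)\in\zeta^m\fp$. As $\cO$ has no zero divisors, we conclude that $1\in\fp$, a contradiction.
\end{pf}

\begin{remark}
A translation of $Q$ can be absorbed in the synthesis window. Hence, for any bounded set $S$ with nonempty interior and any non-integer $R$, the optimal error for spreading support $\epsilon S$ is comparable to $\epsilon^{2\lfloor R\rfloor}$ as $\epsilon\to0$.
\end{remark}

\begin{remark}
Consider multicarrier transmission on the grid $\Lambda^\circ$, with transmit pulse $g$ and receive pulse $h$. It carries $1/R$ symbols per unit area, and~\eqref{eq:isr} is the interference-to-signal ratio for a path with delay and Doppler shift $z$. For non-integer $R>1$ and small $\theta$, the smallest worst-case ratio over all pulses and grids is therefore comparable to $\theta^{2\lfloor R\rfloor}$.
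\end{remark}

\subsection{The choice of parameters}

The usual recommendation is to take a well-localized configuration and to dilate it until its aspect ratio is $t_0/\xi_0$, see~\cite{Ko,KM,DT}. The lattice in Proposition~\ref{pr:spline} is quite different, since it depends on $t_0$ alone. At low redundancy the usual rule does lose half of the optimal order. By dilation it suffices to consider squares $Q(\epsilon,\epsilon)$, for which $\sqrt\theta=2\epsilon$.

\begin{proposition}\label{pr:matched}
Fix a lattice of redundancy $R<3/2$ and Schwartz windows $g,h$ on $\RR$ with $\langle h,g\rangle\ne0$. Then the error on $Q(\epsilon,\epsilon)$ satisfies $\liminf_{\epsilon\to0}\err/\epsilon>0$.
\end{proposition}

\begin{pf}
Otherwise Lemma~\ref{le:fiber}(a) and~\eqref{eq:isr} show that $V$ and $\nabla V$ vanish on $\Lambda^\circ\setminus\{0\}$. Let $X_1=t-\alpha_1$ and $X_2=\frac1{2\pi i}\frac d{dt}-\alpha_2$, where the constants are chosen so that $\langle X_jh,g\rangle=0$. Differentiating $V$, we get $\langle X_jh,\pi(\mu)g\rangle=0$ for all $\mu=(\mu_1,\mu_2)$. The identity $X_j\pi(\mu)^*=\pi(\mu)^*(X_j-\mu_j)$ then gives $\langle h,\pi(\mu)X_j^*g\rangle=0$ and
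\[
\langle X_2h,\pi(\mu)X_1^*g\rangle-\langle X_1h,\pi(\mu)X_2^*g\rangle=\langle(X_1X_2-X_2X_1)h,\pi(\mu)g\rangle=\tfrac i{2\pi}V(\mu)\ .
\]
In $\bL^2(\RR,\CC^2)$, where the redundancy is $2R<3$, consider the triples
\[
(h,0),\ (0,h),\ (X_2h,X_1h)\qquad\text{and}\qquad(g,0),\ (0,g),\ (X_1^*g,-X_2^*g)\ .
\]
For these, all $r_{li}$ vanish and $(a_{li})$ is an invertible diagonal matrix. This contradicts Lemma~\ref{le:density}.
\end{pf}

\section{Generalizations: multiple Gabor multipliers}\label{se:mgm}

Theorem~\ref{th:main} already covers any number of windows with a common mask. An improvement of the order can therefore only come from independent masks. We compare the two models at equal redundancy, that is, with the same number of rank one operators per unit area.

\subsection{Low redundancy: no gain in order}

\begin{theorem}\label{th:low}
For $R<3/2$ there is $c(R)>0$ such that the approximation by MGM satisfies $\merr\ge c(R)\theta$ for all configurations of redundancy $R$ and all $\theta\le1$. In particular, for $1<R<3/2$, both $\cE_M(R,\theta)$ and $\cE(R,\theta)$ are comparable to $\theta$.
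\end{theorem}

\begin{pf}
Let $x=(t_0/2,0)$, $y=(0,\xi_0/2)$ and $\varepsilon>4\,\merr$. Averaging over $\frac12Q$, we find $z_0$ such that, at the three points $z\in\{z_0,z_0+x,z_0+y\}$, the fibers are square summable and $\rho(z)<\varepsilon$. At each of these points, choose nonzero numbers $c_j$ with $\|\delta_0-\sum_jc_jV_j[z]\|<\varepsilon$, and put $h_z=\operatorname{diag}(c_j)\pi(z)^*h$. Then
\[
|\langle h_z,g\rangle-1|\le\varepsilon\ ,\qquad\sum_{\mu\ne0}|\langle h_z,\pi(\mu)g\rangle|^2\le\varepsilon^2\ .
\]
Write $f=h_{z_0}$. Then $h_{z_0+x}=Af$ and $h_{z_0+y}=Bf$, where $A$ and $B$ are products of a constant diagonal matrix with $\pi(x)^*$ and $\pi(y)^*$, respectively. Hence $AB=qBA$ with $q=e^{2\pi i[x,y]}$, and $|q-1|\ge\theta/4$.

Let $w=x-y$. In $\bL^2(\RR,\CC^{2N})$, where the redundancy is $2R<3$, set
\begin{align*}
h_1&=(f,0)\ ,& h_2&=(0,\pi(w)f)\ ,& h_3&=(Bf,-q\,\pi(w)Af)\ ,\\
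g_1&=(g,0)\ ,& g_2&=(0,\pi(w)g)\ ,& g_3&=(A^*g,\pi(w)B^*g)\ .
\end{align*}
By~\eqref{eq:ccr} and the choice of $w$, we have for every $\mu$
\[
\langle h_3,\pi(\mu)g_3\rangle=e^{-2\pi i[\mu,x]}\langle(AB-qBA)f,\pi(\mu)g\rangle=0\ .
\]
Every other pairing $\langle h_i,\pi(\mu)g_l\rangle$ is zero or, up to a phase, one of the numbers $\langle h_z,\pi(\mu)g\rangle$. So all $r_{li}\le\varepsilon$, and the entries of $(a_{li})$ are within $\varepsilon$ of those of
\[
a^0=\begin{pmatrix}1&0&1\\0&1&-q\\1&1&0\end{pmatrix},\qquad\det a^0=q-1\ .
\]
Lemma~\ref{le:density} provides $c$ with $\|c\|_\infty=1$ and $\|a^0c\|_\infty\le C(R)\varepsilon$. The entries of the adjugate of $a^0$ have modulus at most $2$, so that $|q-1|\le6C(R)\varepsilon$. This is the desired bound. The last assertion follows from Proposition~\ref{pr:spline}.
\end{pf}

\subsection{Higher redundancy: windows from fast matrix multiplication}

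Let $\rk(k_1,k_2,n)$ be the tensor rank of the multiplication of a $k_1\times k_2$ matrix by a $k_2\times n$ matrix over $\CC$. Thus $\rk(k_1,k_2,n)\le r$ means that there are linear forms $\alpha_j,\beta_j,\gamma_j$ with
\begin{equation}\label{eq:mm}
\sum_{i<k_1}\sum_{l<k_2}\sum_{p<n}C_{il}\,v_{lp}\,u_{ip}=\sum_{j=1}^r\alpha_j(C)\,\beta_j(v)\,\gamma_j(u)
\end{equation}
for all arrays $C,v,u$, the indices $i,l,p$ starting at zero.

\begin{theorem}\label{th:fast}
Let $\rk(k_1,k_2,n)\le r$ and $k=k_1k_2$. If $R=(1+\sigma)r/n$ with $\sigma>0$, then
\[
\cE_M(R,\theta)\le\frac1{k!}\Big(\frac{\pi n\theta}\sigma\Big)^k\qquad\text{for }\theta<\sigma/n\ .
\]
The bound is achieved with $r$ pairs of bounded, compactly supported windows.
\end{theorem}

\begin{pf}
Set $T=2t_0/\sigma$, $\ell=T+2t_0$ and $b_0=nT$. Take $\Lambda=b_0\ZZ\times\ell^{-1}\ZZ$, so that $\Lambda^\circ=\ell\ZZ\times b_0^{-1}\ZZ$. With $N=r$ windows the redundancy is $r\ell/b_0=R$. No two points of $Q$ are congruent, because $2t_0<\ell$ and $2\xi_0b_0=n\theta/\sigma<1$.

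Divide $[0,b_0)$ into the intervals $I_p=[pT,(p+1)T)$, and let $I_p^+=[pT-t_0,(p+1)T+t_0)$, which has length $\ell$. Put
\[
u_{ip}(t)=t^{ik_2}1_{I_p}(t)\ ,\qquad v_{lp}(t)=t^l1_{I_p^+}(t)\ ,
\]
and define the windows by $h^j=\gamma_j(u)$ and $\overline{g^j}=\beta_j(v)$.

Fix $z=(b,\nu)\in Q$, and let $\phi_\nu$ be the Taylor polynomial of degree $k-1$ of $e^{2\pi i\nu t}$ at $t=0$. The monic polynomials $t^{ik_2}(t-b)^l$, $i<k_1$, $l<k_2$, have the distinct degrees $0,\dots,k-1$. Hence
\[
\phi_\nu(t)=\sum_{i,l}C_{il}(z)\,t^{ik_2}(t-b)^l\ ,
\]
with coefficients depending continuously on $z$. Set $c_j(z)=\alpha_j(C(z))/b_0$.

If $t\in I_p$, then $t-b\in I_p^+$, and so $t-b-j'\ell\notin I_p^+$ for every integer $j'\ne0$. By~\eqref{eq:mm}, the sum
\[
\sum_jc_j(z)\,h^j(t)\,\overline{g^j(t-b-j'\ell)}
\]
vanishes for $j'\ne0$ and equals $b_0^{-1}\phi_\nu(t)1_{[0,b_0)}(t)$ for $j'=0$. The sequence $\sum_jc_j(z)V_j[z]$ is therefore supported on the points $\mu=(0,l'/b_0)$, $l'\in\ZZ$. There it consists of the Fourier coefficients of $\phi_\nu(t)e^{-2\pi i\nu t}$ on $[0,b_0)$. Parseval's identity and Taylor's formula give
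\[
\Big\|\delta_0-\sum_jc_j(z)V_j[z]\Big\|\le\sup_{0\le t\le b_0}\big|e^{2\pi i\nu t}-\phi_\nu(t)\big|\le\frac{(2\pi\xi_0b_0)^k}{k!}\ .
\]
Since $2\pi\xi_0b_0=\pi n\theta/\sigma$, Lemma~\ref{le:fiber}(b) finishes the proof.
\end{pf}

The schoolbook algorithm has $r/n=k$ and gives the same order as Proposition~\ref{pr:spline}. Faster algorithms lead to the following separation of the two models.

\begin{corollary}\label{co:sep}
{\rm(a)} For $7/2<R<4$ and $\theta\le1$, we have $\cE(R,\theta)\ge c(R)\theta^3$ and $\cE_M(R,\theta)\le C(R)\theta^4$.

{\rm(b)} For every $\epsilon>0$ and all sufficiently large $R$, we have
\[
\cE(R,\theta)\ge c(R)\,\theta^{\lfloor R\rfloor}\quad\text{and}\quad\cE_M(R,\theta)\le C(R)\,\theta^{R^{2-\epsilon}}\ ,\qquad\theta\le1\ .
\]
\end{corollary}

\begin{pf}
The lower bounds are Theorem~\ref{th:main}. As $\cE_M\le1$, it suffices to prove the upper bounds for small $\theta$. For (a), use Strassen's bound $\rk(2,2,2)\le7$ from~\cite{St1} in Theorem~\ref{th:fast}.

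For (b), we use a theorem of Lotti and Romani~\cite{LR}: for every $\eta>0$ there are an integer $\kappa$ and a constant $C_0$ such that $\rk(a,a,a^\kappa)\le C_0a^{\kappa+1+\eta}$ for all integers $a\ge1$. Choose $\eta$ with $2/(1+\eta)>2-\epsilon$, and let $a$ be the largest integer with $C_0a^{1+\eta}<R$. Theorem~\ref{th:fast} gives the order $a^2$, which exceeds $R^{2-\epsilon}$ for large $R$.
\end{pf}

\begin{example}
In case (a), a block of two intervals is covered by seven pairs of windows instead of eight. The analysis windows are piecewise linear and the synthesis windows are piecewise quadratic. The seven masks are the linear combinations of four basic masks that occur in Strassen's algorithm. Iteration gives the order $4^j$ for every $R>(7/2)^j$, so that a superlinear order can be obtained without~\cite{LR}.
\end{example}

\section{Conclusions and Perspectives}\label{se:concl}

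For non-integer redundancy, the optimal order of approximation of underspread operators by Gabor multipliers is the integer part of the redundancy. No choice of windows or lattice improves on it, and neither does the use of several windows with a common mask. Independent masks do not improve the order below redundancy $3/2$, and they nearly square it, at least, when the redundancy is large.

Some questions are not settled here. At an integer redundancy $R$, our bounds only place the order between $R-1$ and $R$. The constant $c(R)$ in Theorem~\ref{th:main} is obtained by a limit argument and is not explicit. The constants in Corollary~\ref{co:sep}(b) may be very large, so that this result concerns the limit $\theta\to0$.

For MGM, the smallest redundancy at which the order improves lies between $3/2$ and $7/2$, and we do not know its value. Our construction uses several analysis windows, and it remains open whether a gain is possible with a single one, as in the original model of~\cite{DT}. Finally, it would be of interest to find the thresholds that replace the integers for signals of several variables.

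\end{document}
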